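\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cY}{{\mathcal Y}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{COMPLEXES OF $k$-CONNECTED GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-connected graphs on $n$ vertices span a quotient complex of a simplex.
For $k=1,2,3$ its homology is known to be free and to lie in one dimension. We
study all other fixed $k$. The total Betti number over any field is
$(n!)^{(k-1)/2+o(1)}$, and there is $3$-torsion in linearly many dimensions. In
particular, for large $n$ the graphs which are not $k$-connected form a wedge of
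spheres only if $k\le 3$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the graphs without loops and multiple edges on the vertex set
$[n]=\{1,\dots,n\}$. They are the faces of a simplex with $\binom n2$ vertices.
Such a graph is {\em $k$-connected} if $n>k$ and it stays connected after the
removal of any set of fewer than $k$ vertices. The other graphs form a
subcomplex $\Delta_n^k$ of the simplex.

\begin{definition}
The {\em complex of $k$-connected graphs} $K_n^k$ is the quotient of the chain
complex of the simplex by that of $\Delta_n^k$. We grade it by the number of
edges, so that $H_m(K_n^k)=\tilde H_{m-2}(\Delta_n^k)$.
\end{definition}

For $k\le3$ there is only one nonzero homology group, and it is free:
$$
\begin{array}{c|ccc}
k&1&2&3\\ \hline
m& n-1&2n-3&2n-2\\
\text{rank}&(n-1)!&(n-2)!&(n-3)(n-2)!/2
\end{array}
$$
The first column is Theorem 1 of Vassiliev's paper [V1], a case of a theorem of
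Folkman [F]. The complexes with $k=1,2$ enter the spectral sequences for spaces
of knots, and Vassiliev asked about the homology for all $k$; see [V2], [BBLSW].
The second column is due to Babson, Bj\"orner, Linusson, Shareshian and Welker
[BBLSW] and to Turchin [T], and the third to Jonsson [J1]. The paper [BBLSW] also
studies $k=n-2$, where the complex is dual to the matching complex, and $k=n-3$.
For fixed $k\ge4$ and large $n$ we know of no earlier description of either the
size or the structure of these groups; cf.\ [J2].

Our first result gives their size for every $k$.

\begin{theorem}
For any fixed $k\ge3$ and any field $\F$, as $n\to\infty$,
$$\sum_m\dim H_m(K_n^k;\F)=(n!)^{\frac{k-1}2+o(1)}.$$
\end{theorem}

The number of $(k-1)$-regular graphs on $n$ vertices (with $(k-1)n$ even) grows
at the same rate. The next theorem shows that both features of the table,
freeness and concentration in one degree, are lost for every $k\ge4$.

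\begin{theorem}
Let $k\ge4$, and put $\rho=(k+1)n-2m$. There are constants $c,C>0$, depending
only on $k$, such that:

$(a)$ if $C\le\rho\le cn$, then $H_m(K_n^k;\Z)$ has an element of order $3$;

$(b)$ if $C\le\rho\le c\sqrt n$, then $H_m(K_n^k;\Z)$ has an element of infinite
order;

$(c)$ if $n\to\infty$ and $\rho\sim\sqrt n/\log n$, then $H_m(K_n^k;\Z)$ contains
both $\Z^a$ and $(\Z/3)^a$, where $a=(n!)^{\frac{k-1}2-o(1)}$.
\end{theorem}

\begin{corollary}
If $k\ge4$ and $n$ is large, then $\Delta_n^k$ is not homotopy equivalent to a
wedge of spheres.
\end{corollary}

\begin{corollary}
If $k\ge4$, the rational homology of $K_n^k$ needs at least
$(n!)^{\frac{k-3}2-o(1)}$ generators as a module over the symmetric group $S_n$.
\end{corollary}

Indeed, one orbit spans a space of dimension at most $n!$. For $k=1$, in
contrast, the single orbit of Hamiltonian paths generates the homology [V1,
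Theorem 2].

The regular graphs appear for the following reason. Throughout the paper
$d=k-1$. Let $\cL$ be the complex of graphs with all degrees at least $k$, and
$\cS$ the complex of graphs with all degrees at most $d$. Then $K_n^k$ is a
quotient of $\cL$.

\begin{theorem}
If $dn-2q>d+2$, then $H_{q+n}(\cL)\cong H_q(\cS)$.
\end{theorem}

To prove Theorem 2, we construct many cycles in $\cS$ and show that the
corresponding classes survive in $K_n^k$. The cycles are products of the
chessboard cycles of Shareshian and Wachs [SW], and the $3$-torsion comes from
Bouc's theorem on matching complexes [Bo]. The idea of detecting a cycle of
bounded degree graphs by a map to a matching complex is due to Jonsson [J3], who
used it for graphs with loops. The new point is that the detecting maps can be
made to vanish on all graphs which are not $k$-connected. The upper estimate in
Theorem 1 is proved independently, by uncrossing large separators and counting
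small ones.

We do not compute the individual groups $H_m(K_n^k)$; see Section 5 for what
remains open.

\section{Graphs of large and of small degrees. Proof of Theorem 3}

\noindent{\bf 2.1. Notations.} For a set $A$ of vertices, $N(A)$ is the set of
vertices outside $A$ having a neighbor in $A$. We identify a graph, up to sign,
with the product of its edges in the exterior algebra generated by all edges. The
boundary $\partial$ is the derivation sending every edge to $1$.

A family $\cY$ of graphs is {\em convex} if $G\subset G'\subset G''$ and
$G,G''\in\cY$ imply $G'\in\cY$. Such a family spans a chain complex, in which the
terms of $\partial G$ outside $\cY$ are omitted. We denote this complex by the
same letter, and its total Betti number over $\F$ by $\beta(\cY)$. We use three
standard facts.

(F1) Let $\cY$ be cut out of a convex family $\cY'$ by a condition which is
preserved by adding edges, and let $\cY''=\cY'\setminus\cY$. Then the sequence
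$0\to\cY''\to\cY'\to\cY\to0$ is exact, so
$\beta(\cY)\le\beta(\cY')+\beta(\cY'')$.

(F2) The fibers of an order preserving map from $\cY$ to a poset are convex, and
they are the successive quotients of a filtration of $\cY$. In particular
$\beta(\cY)$ is at most the sum of their Betti numbers.

(F3) If membership in $\cY$ does not depend on the presence of some given edge,
then $\cY$ is acyclic.

\medskip
\noindent{\bf 2.2. Proof of Theorem 3.} For disjoint sets $S,T\subset[n]$, let
$C(S,T)$ be the complex of graphs whose degrees are at most $d$ on $S$ and at
least $k$ on $T$. Call the other vertices free. For $t\in T$ we have the exact
sequence
\begin{equation}\label{seq}
0\to C(S\cup t,T\setminus t)\to C(S,T\setminus t)\to C(S,T)\to0 .
\end{equation}

If there are at least two free vertices, then $C(S,T)$ is acyclic. For
$T=\emptyset$ this is (F3), and the general case follows from (\ref{seq}) by
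induction on $|T|$. Hence, if $j$ is the only free vertex, (\ref{seq}) gives
$$H_m(C(S,T))\cong H_{m-|T|}(C([n]\setminus j,\emptyset)).$$
Filter the last complex by the graph $G-j$. By (F3), a fiber is acyclic unless
$G-j$ is $d$-regular, and then it consists of one graph with $d(n-1)/2$ edges.
Thus $H_m(C(S,T))=0$ unless $m-|T|=d(n-1)/2$.

Put $C_j=C([j],[n]\setminus[j])$, so that $C_0=\cL$ and $C_n=\cS$. A sequence
(\ref{seq}) with $t=j$ has $C_j$ as its subcomplex and $C_{j-1}$ as its quotient.
Its connecting homomorphism is induced by the map $\theta_j:C_{j-1}\to C_j$ which
takes $G$ to the part of $\partial G$ lying in $C_j$. This map anticommutes with
the differentials. In each term of $\theta_jG$, an edge at $j$ has been deleted,
and the degree of $j$ has become exactly $d$.

The middle complex of this sequence has one free vertex. Therefore
$$\theta_j:H_{q+n-j+1}(C_{j-1})\to H_{q+n-j}(C_j)$$
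is bijective unless $q$ or $q+1$ equals $d(n-1)/2$. Both cases are excluded by
the hypothesis. So $\Theta=\theta_n\cdots\theta_1$ induces the desired
isomorphism. \qed

\medskip
\noindent{\bf 2.3. Maps to matching complexes.} For $R\subset[n]$, let $\cM(R)$
be the complex of all matchings on $R$, including the empty one.

\begin{definition}
An {\em $R$-graph} is a graph $\sigma$ on $[n]$ with no edges inside $R$, whose
degrees are $d-1$ on $R$ and $d$ outside $R$. It is {\em good} if a graph
$G\supset\sigma$ is $k$-connected whenever all its degrees are at least $k$ and
every vertex of $R$ has a $G$-neighbor in $R$.
\end{definition}

The graphs of $\cS$ containing an $R$-graph $\sigma$ are the unions of $\sigma$
with matchings on $R$. So every chain of $\cS$ can be written uniquely as
$y\wedge\sigma$ plus terms not containing $\sigma$. Sending it to $y$ defines a
chain map $\lambda_\sigma:\cS\to\cM(R)$.

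\begin{lemma}\label{detect}
Fix $R$, and let $dn-2q>d+2$. There is a homomorphism
$\iota:H_q(\cS)\to H_{q+n}(K_n^k)$ such that for every good $R$-graph $\sigma$
the map $\lambda_\sigma:H_q(\cS)\to H_*(\cM(R))$ factors through $\iota$.
\end{lemma}

\begin{proof}
Number the vertices so that those of $R$ come last. Let $\iota$ be
$\Theta_*^{-1}$ followed by the map induced by the projection $\cL\to K_n^k$. It
suffices to show that a graph $G\in\cL$ with $\lambda_\sigma\Theta G\ne0$ is
$k$-connected, since then $\lambda_\sigma\Theta$ descends to $K_n^k$.

Some term $H$ of $\Theta G$ contains $\sigma$, and so does $G$. Let $r\in R$. If
$r$ has degree $d$ in $H$, it is covered by the matching $H\setminus\sigma$.
Otherwise its degree is $d-1$, whereas it was $d$ just after the step $\theta_r$.
Then an edge $rj$ was deleted at a step $\theta_j$ with $j>r$, and $j\in R$. In
both cases $r$ has a $G$-neighbor in $R$. Since $\sigma$ is good, $G$ is
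$k$-connected.
\end{proof}

\section{Chessboard cycles and coverings of an expander. Proof of Theorem 2}

In this section $d\ge3$.

\medskip
\noindent{\bf 3.1. Chessboard cycles.} A {\em board} is a pair of disjoint sets
of vertices $A=\{a_1,\dots,a_t\}$, $B=\{b_1,\dots,b_{t+1}\}$, where $t\ge0$. Put
$$z(A,B)=\sum_{w\in S_{t+1}}\operatorname{sgn}(w)\;
a_1b_{w(1)}\wedge\dots\wedge a_tb_{w(t)} .$$
This is a cycle: the terms obtained by deleting the $i$th edge cancel in pairs
$w$, $w\circ(i,t+1)$. Given a perfect matching between $A'\subset A$ and
$B'\subset B$, the terms containing it add up to its product with
$\pm z(A\setminus A',B\setminus B')$.

\begin{lemma}\label{small}
Let $R$ be partitioned into boards $(A_i,B_i)$, $1\le i\le\rho$, and let $y$ be
the product of the cycles $z(A_i,B_i)$.

$(a)$ If $\rho\ge3$, $A_1=\emptyset$ and $|A_i|=1$ for $i>1$, then the class of
$y$ in $H_*(\cM(R))$ has order $3$. Here $|R|=3\rho-2$.

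$(b)$ If $|A_i|=i-1$ for all $i$, this class has infinite order. Here
$|R|=\rho^2$.
\end{lemma}

\begin{proof}
(a) By Bouc's theorem [Bo] (see also [SW]), for $|R|=3\rho-2\ge7$ the homology of
$\cM(R)$ in the degree of $\rho-1$ edges is $\Z/3$, and it is generated by
products of this form. These products are permuted transitively, up to sign, by
the permutations of $R$. So each of them is a generator.

(b) Map $R$ to $[\rho]$, sending all of $A_i$ to $i$ and $B_i$ bijectively to
$[i]$. Every point has $\rho$ preimages. We obtain a homomorphism, commuting with
$\partial$, to the exterior algebra on the edges and loops on $[\rho]$. For a
chain $x$ of $\cM(R)$, let $\phi(x)$ be the coefficient of the loopless complete
graph in the image of $x$.

The image of a matching has degrees at most $\rho$, a loop counting twice. So it
cannot be the complete graph with an added loop, and hence $\phi$ vanishes on
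boundaries. The image of $z(A_i,B_i)$ is
$\pm(i-1)!\,\partial(i1\wedge i2\wedge\dots\wedge ii)$. Therefore
$\phi(y)=\pm\prod_i(i-1)!\ne0$.
\end{proof}

\noindent{\bf 3.2. A supply of good graphs.} There is a number $h=h(d)>0$ with
the following property. For every $g$ there are arbitrarily large $d$-regular
graphs of girth at least $g$, in which every set $X$ of at most half of the
vertices is left by at least $h|X|$ edges. Indeed, a random $d$-regular graph has
the expansion property with probability tending to $1$ [B2], and has girth at
least $g$ with probability bounded away from $0$ [B1].

Put $p=(d+5)(1+d/h)$ and take $g>2p+8$. Fix such a graph $\Gamma$ whose number
$v$ of vertices is large in terms of $d,h,g$. It has $E=dv/2$ edges. Choose in it
a vertex $b_0$ and two edges $f_1,f_2$ at mutual distances greater than $g$. All
these data depend only on $k$.

Let $n$ be large, $\nu=\lceil n/v\rceil$ and $t=\nu v-n$, so that $0\le t<v$.
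Partition $[n]$ into fibers indexed by the vertices of $\Gamma$. The fiber over
$b_0$ has $\nu-t$ elements, and the others have $\nu$. Let
$R=R_0\cup R_1\cup R_2$, where

$\bullet$ $R_0$ consists of $t$ points in the fiber over each neighbor of $b_0$;

$\bullet$ $R_i$, for $i=1,2$, consists of $u_i$ points in the fiber over each end
of $f_i$, and $|u_1-u_2|\le1$.

\noindent Since $dt\equiv dn\pmod2$, the size of $R$ can be any number between
$dv$ and $\nu$ having the parity of $dn$.

For an edge $f$ of $\Gamma$, let $X_f,Y_f$ be the fibers over its ends. We remove
from them $R_0$ if $f$ contains $b_0$, and $R_i$ if $f=f_i$. Then $|X_f|=|Y_f|$.
A {\em lift} is a union $\sigma$ of perfect matchings $\sigma_f$ between $X_f$
and $Y_f$, one for each $f$.

The projection of a lift to $\Gamma$ is locally injective, so a lift has girth at
least $g$. Also, distinct points of $R$ are at distance at least $g-2$ in it.
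Indeed, a shorter path between them would project to a path in $\Gamma$, and both
its ends would lie in the same $R_i$. The projected path does not begin with
$f_i$ (for $i=0$, with an edge to $b_0$). Together with $f_i$ (or with edges at
$b_0$) it would give a cycle of length less than $g$. In particular, every lift
is an $R$-graph.

\begin{lemma}\label{good}
If $n$ is large, then for any such $R$ at least half of all lifts are good.
\end{lemma}

\begin{proof}
We use the connectedness of random coverings; cf.\ [AL]. Let $T$ be a set of at
most $d+5$ vertices of $\Gamma$ containing $b_0$ and the ends of $f_1,f_2$. A
union of components of $\Gamma-T$ with at most $v/2$ vertices has at most
$d(d+5)/h$ vertices. As $v$ is large, one component $\Gamma_T$ therefore contains
all but at most $p$ vertices of $\Gamma$. It has at least $dv/2-dp>v$ edges, so at
least two of them lie outside a spanning tree.

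Over $\Gamma_T$ a lift is a $\nu$-fold covering. For a random lift, the
monodromies around these two edges are independent random permutations. They have
a common nontrivial invariant set with probability at most
$\sum_{0<j<\nu}\binom\nu j^{-1}$, which tends to $0$. The number of sets $T$ does
not depend on $n$. Hence at least half of the lifts are connected over every
$\Gamma_T$. We show that such a lift $\sigma$ is good.

Let $S\subset[n]$, $|S|\le d$. Let $T$ consist of the projection of $S$, the
vertex $b_0$ and the ends of $f_1,f_2$. The preimage of $\Gamma_T$ lies in one
component of $\sigma-S$, which we call the main one. Any other component $X$
projects into a set of at most $p<g$ vertices, and this set spans a forest. Hence
$X$ is a tree with at most $p$ vertices. It contains at most one point of $R$,
and the edges leaving it end at distinct points of $S$. Thus
$$(d-2)|X|+2-|X\cap R|=|N(X)|\le d .$$
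So either $X$ is one vertex, or $d=3$ and $X$ consists of a point $r\in R$ and
one of its neighbors. Moreover $|N(X)|=d$, except when $X$ is a single point of
$R$, in which case $|N(X)|=d-1$.

There is at most one such component. Two of them would have at most one common
neighbor, by the girth condition. Counting their neighbors in $S$, we find that
they would be two points of $R$ at distance $2$, which is impossible.

Now let $G\supset\sigma$ be as in the definition of a good graph. If $X$ is one
vertex, it has more than $|S|$ neighbors in $G$, so it is joined to the main
component. If $|X|=2$, all of $S\cup X$ lies within $\sigma$-distance $2$ of $r$.
Then the $G$-neighbor of $r$ in $R$ belongs to the main component. In all cases
$G-S$ is connected.
\end{proof}

\noindent{\bf 3.3. The cycles.} Let $\rho=(k+1)n-2m$ and $q=m-n=(dn-\rho)/2$. We
treat the two cases of Lemma \ref{small} together, taking $|R|=3\rho-2$ in case
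(a) and $|R|=\rho^2$ in case (b). Both numbers have the parity of $dn$. They lie
between $dv$ and $\nu$ under the hypotheses of Theorem 2(a) and 2(b)
respectively, if $C$ is large and $c$ is small. We also take $C$ so large that
$\rho>d+2$, that Lemma \ref{good} applies, and that
$$\ell=\lfloor\rho/(4E)\rfloor\ge3 .$$

We partition $R$ into $\rho$ boards as in Lemma \ref{small}, in the following
way. Assign $\ell$ of the boards to each edge $f$ of $\Gamma$. In case (a) use
the boards with numbers $4,\dots,E\ell+3$, and in case (b) the first $E\ell$. For
large $C$ these boards have in total at most $\min(|R_1|,|R_2|)$ points. So we
can place the boards of $f$ in a set $R_i$, $i\in\{1,2\}$, such that $f_i$ is at
distance at least $2$ from $f$. The other boards are placed arbitrarily in the
rest of $R$. Let $y$ be the resulting product cycle.

Choose linear orders on all the sets $X_f$ and $Y_f$, independently for different
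$f$. Call a lift $\sigma$ {\em admissible} if each $\sigma_f$ is a union of
$\ell$ increasing bijections $X_{f,i}\to Y_{f,i}$, where the $X_{f,i}$ partition
$X_f$ and may be empty. The number of admissible lifts is positive and does not
depend on the orders. If the orders are random, the lift with any prescribed
order pattern is uniformly distributed. By Lemma \ref{good}, we can therefore
choose the orders so that at least half of the admissible lifts are good. Let
$\mathcal G$ be the set of good admissible lifts.

For $\sigma\in\mathcal G$, fix decompositions as above. Replace the $i$th board
$(A,B)$ of $f$ by $(A\cup X_{f,i},\,B\cup Y_{f,i})$, and leave the unassigned
boards unchanged. Let $z_\sigma$ be the product of the chessboard cycles of all
$\rho$ boards. Every vertex lies in exactly $d$ boards, so $z_\sigma$ is a cycle
of $\cS$. Its degree is $(dn-|R|)/2+(|R|-\rho)/2=q$.

\begin{lemma}\label{triang}
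For $\sigma,\tau\in\mathcal G$ we have
$\lambda_\tau(z_\sigma)=\varepsilon_{\tau\sigma}y$. For a suitable order on
$\mathcal G$, the integer matrix $(\varepsilon_{\tau\sigma})$ is triangular with
$\pm1$ on the diagonal.
\end{lemma}

\begin{proof}
An edge of $\tau_f$ can be supplied by a board only as a pair in some
$X_{f,i}\times Y_{f,i}$. Indeed, every other pair of a board lies inside $R$, or
lies over another edge of $\Gamma$, or joins fibers over nonadjacent vertices of
$\Gamma$. Hence $\lambda_\tau(z_\sigma)=\pm y$ if $\tau_f(X_{f,i})=Y_{f,i}$ for
all $f,i$, and $\lambda_\tau(z_\sigma)=0$ otherwise.

Among the bijections $X_f\to Y_f$ with this property, $\sigma_f$ is the
lexicographically first. So any linear extension of the product of the
lexicographic orders will do.
\end{proof}

A similar use of increasing subsequences occurs in the basis for the top homology
of chessboard complexes in [SW].

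\medskip
\noindent{\bf 3.4. End of the proof.} In case (b), Lemmas \ref{detect},
\ref{small} and \ref{triang} show that the classes
$\iota[z_\sigma]\in H_m(K_n^k)$, $\sigma\in\mathcal G$, are linearly independent
over $\Z$.

In case (a) the first three boards are unassigned. Thus $z_\sigma=y_0\wedge z'$,
where $y_0$ is the cycle of Lemma \ref{small}(a) on seven points. We have
$3y_0=\partial w$ for a chain $w$ of matchings on these points. The product
$w\wedge z'$ is a chain of $\cS$, and its boundary is $3z_\sigma$. So the classes
$\iota[z_\sigma]$ are annihilated by $3$. By the same three lemmas they are
independent over $\Z/3$. Since $\mathcal G\ne\emptyset$, parts (a) and (b) of
Theorem 2 are proved.

For (c) it remains to estimate $|\mathcal G|$. A permutation is a union of $\ell$
increasing subsequences if it has no decreasing subsequence of length $\ell+1$.
Put $s=\lfloor\ell^2/9\rfloor$. A random permutation of $s$ elements has such a
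subsequence with probability at most
$$\binom s{\ell+1}\frac1{(\ell+1)!}\le
\Big(\frac{e^2s}{(\ell+1)^2}\Big)^{\ell+1}\le\Big(\frac{e^2}9\Big)^4<\frac12 .$$
Permuting consecutive intervals of length $s$ separately, we obtain at least
$(s!/2)^{\lfloor|X_f|/s\rfloor}$ admissible choices of $\sigma_f$.

If $\rho\sim\sqrt n/\log n$, then $s=n^{1-o(1)}$ and $s=o(n)$. In both cases
$|R|=o(n)$, so $|X_f|\sim\nu$. Hence
$$\log|\mathcal G|\ge(1-o(1))\,E\nu\log n\ge(1-o(1))\,\frac d2\,n\log n .$$
This completes the proof of Theorem 2. \qed

\section{Small and large separators. Proof of Theorem 1}

The lower estimate in Theorem 1 follows from Theorem 2(c) for $k\ge4$, and from
[J1] for $k=3$. Let $d\ge2$, and fix an integer $L\ge4d$. We shall prove that for
large $n$
\begin{equation}\label{upper}
\beta(K_n^k)\le C^n\,n^{dn/2+16dn/L}.
\end{equation}
In this section $C\ge1$ denotes various constants depending only on $d$ and $L$.
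Since $L$ is arbitrary, (\ref{upper}) implies the theorem.

\medskip
\noindent{\bf 4.1. Small separators.} Put $M=L+d$, and let $G$ be a graph on a
set $O$ of $\mu$ vertices.

\begin{definition}
A set $Z\subset O$ is {\em weak} if $1\le|Z|\le M$ and $|N(Z)|\le d$. Let $D(G)$
be the union of all weak sets, and $F(G)$ the set of edges of $G$ meeting $D(G)$.
The pair $(D(G),F(G))$ is the {\em trace} of $G$. The graphs with a given trace
form a {\em stratum}.
\end{definition}

When an edge is added, either $D(G)$ shrinks, or it is unchanged and $F(G)$ does
not shrink. So the trace is an order preserving map to a poset, and (F2) applies
to it. The vertices of $D(G)$ have degrees less than $M+d$.

\begin{lemma}\label{count}
There are at most $C^\mu\mu^{d\mu/2}$ graphs $G$ on $O$ with
$|O\setminus D(G)|\le1$.
\end{lemma}

\begin{proof}
The exceptional vertex, if there is one, and its edges can be chosen in at most
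$(\mu+1)2^\mu$ ways. After deleting it, we may assume that $D(G)=O$.

Let $H$ be a maximal spanning subgraph of $G$ without cycles of length at most
$M+1$ (a spanner, as in [ADDJS]). The ends of every edge of $G$ are at distance
at most $M$ in $H$, and the degrees of $H$ are bounded. So $H$ determines $G$ up
to $C^\mu$ possibilities.

Every vertex $x$ lies in a weak set of $G$. Let $Z$ be the component of $x$ in
the restriction of $H$ to this set. Then $Z$ is a tree, and the edges of $H$
leaving it have distinct outer ends. So there are at most $d$ such edges.

Let $H_0$ be the largest subgraph of $H$ with all degrees at least $2$. Each edge
of $H_0$ at $x$ begins an infinite non-backtracking walk in $H_0$. This walk must
leave $Z$, and walks with different first edges leave it by different edges. Thus
the degrees of $H_0$ are at most $d$. The graph $H_0$ is obtained from $H$ by
repeatedly deleting vertices of degree at most $1$. As $d\ge2$, the graph $H$ has
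at most $d\mu/2$ edges. There are at most $C^\mu\mu^{d\mu/2}$ such graphs.
\end{proof}

\begin{lemma}\label{strata}
The sum of $\beta(\cY)$ over all strata $\cY$ of graphs on $O$ is at most
$C^\mu\mu^{d\mu/2}$.
\end{lemma}

\begin{proof}
Order the nonempty subsets of $O$ with at most $M$ elements so that their sizes
do not increase. We use a branching procedure. A state consists of a set $D$, a
set $F$ of edges meeting $D$, and a position in this order. The {\em list} of the
state consists of the later sets which are not contained in $D$. The family of
the state consists of the graphs in which $F$ is the set of edges meeting $D$ and
no listed set is weak. The stratum with trace $(D,F)$ is the family of such a
state, with the initial position.

Let $Z$ be the first listed set. By (F1) we replace the family by two families.
In the first, the condition on $Z$ is discarded. In the second, $Z$ is required
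to be weak.

In the second family $Z$ spans a connected subgraph. Otherwise one of its
components would not be contained in $D$; it would be weak and also on the list.
By (F2), split the second family according to the edges meeting $Z$, and keep
only the nonempty parts. Replace $D$ by $D\cup Z$, and enlarge $F$ accordingly.
The conditions on the sets contained in the new $D$ are now decided by $F$, so
they can be omitted. We have again obtained families of states.

When the list is empty, the family is acyclic by (F3), unless
$|O\setminus D|\le1$. In that case it consists of a single graph $G$, which is
counted in Lemma \ref{count}. Such a branch is determined by $G$, the initial set
$D$, and the collection of sets $Z$ which were required to be weak. These sets
are connected, have at most $M$ vertices, and lie in $D(G)$, where the degrees
are bounded. So there are at most $C\mu$ candidates for them. Hence each $G$
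arises from at most $2^\mu2^{C\mu}$ branches.
\end{proof}

\noindent{\bf 4.2. Large separators.} Let $n>2d$. A {\em test} is a set
$A\subset[n]$ with $1\le|A|\le n/2$. A graph {\em passes} it if $|N(A)|\ge k$,
and {\em fails} it otherwise. The $k$-connected graphs are exactly those which
pass all tests. Order the tests so that their sizes do not increase. Say that
$A'$ is {\em compatible} with $A$ if $A'\cap A=\emptyset$ or
$|A'\setminus A|\le d$. This property is inherited by the subsets of $A'$.

We use a second branching procedure. A state consists of a sequence
$A_1,\dots,A_s$ of tests, a set of {\em postponed} tests, and a position in the
order. Its {\em list} consists of the later tests which are compatible with all
of $A_1,\dots,A_s$. Its family consists of the graphs which fail $A_1,\dots,A_s$
and pass all postponed and all listed tests. Put $A_0=\emptyset$. Initially $s=0$
and all tests are listed.

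Let $A$ be the first listed test. If the symmetric difference $A\triangle A_i$
has at most $L$ elements for some $0\le i\le s$, postpone $A$. This does not
change the family. Otherwise apply (F1). In one branch the test $A$ is discarded.
In the other it is failed and becomes $A_{s+1}$, and the tests incompatible with
it are struck from the list. This is justified by the next lemma, which rests on
a standard inequality for separators (cf.\ [M]).

\begin{lemma}\label{uncross}
Striking out the incompatible tests does not change the family.
\end{lemma}

\begin{proof}
Suppose that a graph $G$ fails $A$, passes all tests on the new list, and fails a
test $A'$ which was struck out. Then $A\cap A'\ne\emptyset$ and
$|A\setminus A'|\ge|A'\setminus A|>d$. Put $W=N(A)$ and $W'=N(A')$. Let $B$ and
$B'$ be the complements of $A\cup W$ and $A'\cup W'$.

The sets $A\cap B'$ and $A'\cap B$ are nonempty proper subsets of $A$ and $A'$
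respectively. They are compatible with $A_1,\dots,A_s$ and with $A$. So they are
on the new list, and $G$ passes them. However,
\begin{align*}
N(A\cap B')&\subset(W\cap B')\cup(W\cap W')\cup(A\cap W'),\\
N(A'\cap B)&\subset(W'\cap B)\cup(W\cap W')\cup(A'\cap W).
\end{align*}
The sizes of the right-hand sides add up to $|W|+|W'|\le2d<2k$, a contradiction.
\end{proof}

Thus $\beta(K_n^k)$ is at most the sum of the Betti numbers of the final states,
those with empty lists. A final state is determined by its sequence
$A_1,\dots,A_s$. In this sequence $|A_i\triangle A_j|>L$ for $0\le i<j$, and
$A_j$ is compatible with $A_i$ for $i<j$.

Call $i$ an {\em ancestor} of $j$ if $1\le i<j$ and $A_i\cap A_j\ne\emptyset$. In
that case $|A_j\setminus A_i|\le d$. Since $|A_j|>2d$, this relation is
transitive, and any two ancestors of $j$ are comparable. So it is the ancestor
relation of a rooted forest. The parent of $j$ is its last ancestor.

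\begin{lemma}\label{few}
In a final state, $s\le4n/L$.
\end{lemma}

\begin{proof}
For each $j$, subtract from $|A_j|$ the sizes of the sets of its children. The
resulting numbers add up to at most $n$, because the sets of the roots are
disjoint. For a leaf the number exceeds $L$. For a node with one child it exceeds
$L-2d$. For a node with $r\ge2$ children it is at least $-dr$, because their sets
are disjoint.

Let there be $s_0$ leaves and $s_1$ nodes with one child. The other nodes number
at most $s_0$ and have at most $2s_0$ children in all. Hence
$n\ge(L-2d)(s_0+s_1)$, and $s\le2s_0+s_1\le4n/L$.
\end{proof}

\noindent{\bf 4.3. Reduction to small separators.} Fix a final state. By (F2),
split its family according to the sets $W_i=N(A_i)$, each of size at most $d$.
Fix these sets too.

For $j\ge1$, let $P_j$ be the set of vertices for which $A_j$ is the last term of
the sequence containing them. Let $P_0$ be the set of vertices contained in no
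term. Put $\mu_j=|P_j|$. Let $O_0=P_0$. For $j\ge1$, let $O_j$ consist of the
points of $P_j$ which lie in $A_i\cup W_i$ for all ancestors $i$ of $j$. We call
the disjoint sets $O_j$ the {\em classes}. For all $i\ge1$ and $j\ge0$,
\begin{equation}\label{side}
O_j\subset A_i\cup W_i\qquad\text{or}\qquad O_j\cap A_i=\emptyset .
\end{equation}
Indeed, the first holds if $i=j$ or $i$ is an ancestor of $j$, and the second
holds otherwise.

\begin{lemma}\label{final}
The family with given $A_i$ and $W_i$ has total Betti number at most
$C^n\prod_{j=0}^s\mu_j^{d\mu_j/2}$.
\end{lemma}

\begin{proof}
First we show that the edges not lying inside a class belong to a fixed set of at
most $2dn$ pairs. Let $xy$ be such an edge. Let $A_j$ be the last term containing
$x$ or $y$, and assume that $x\in A_j$; then $x\in P_j$.

If $y\notin A_j$, then $y\in W_j$, which leaves $d$ possibilities for a given
$x$. If $y\in A_j$, then $y\in P_j$, and one of the two ends, say $x$, is not in
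$O_j$. Fix an ancestor $i$ of $j$, depending only on $x$, with
$x\notin A_i\cup W_i$. Then $y\in A_j\setminus A_i$, which again leaves $d$
possibilities.

By (F2), at the cost of a factor $2^{2dn}$, we may therefore fix all edges not
lying inside a class. A graph is now given by its restrictions to the classes. We
claim that membership in the family depends only on the traces of these
restrictions.

The conditions defining the family are Boolean combinations of conditions
$N(A)\subset W$. Here $W$ is disjoint from $A$, $|W|\le d$, and
$|A\triangle A_i|\le L$ for some $i\ge0$. Such a condition says that there are no
edges between $A$ and $B=[n]\setminus(A\cup W)$. By (\ref{side}), for each class
$O_j$ one of the sets $O_j\cap A$, $O_j\cap B$ has at most $L+d=M$ elements.
Denote this set by $Z_j$.

If the condition holds, then $Z_j$ is empty or weak in the restriction $G_j$ of
the graph to $O_j$. Also, every edge of $G_j$ between $A$ and $B$ meets $Z_j$. So
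the condition is equivalent to the following: $Z_j\subset D(G_j)$ for all $j$,
and none of the fixed edges and none of the edges in the sets $F(G_j)$ joins $A$
to $B$. This proves the claim.

Hence the family is a union of products of strata. It remains to apply (F2), the
K\"unneth formula and Lemma \ref{strata}.
\end{proof}

\noindent{\bf 4.4. Counting the final states.} The sets $A_j$, $W_j$ can be
recovered from the partition $P_0,\dots,P_s$ and the following data for each
$j\ge1$:

$\bullet$ the parent of $j$, if there is one, and the set $W_j$;

$\bullet$ the at most $d$ points of $A_j$ lying outside the set of the parent,
and for each of them the last earlier term containing it, if there is one.

\noindent Indeed, for any vertex we can then list the terms containing it,
beginning with the last. For large $n$ these data take at most $n^{4d}$ values
for each $j$. By Lemmas \ref{few} and \ref{final},
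$$\beta(K_n^k)\le C^n\,n^{16dn/L}\sum\frac{n!}{\mu_0!\cdots\mu_s!}
\prod_j\mu_j^{d\mu_j/2},$$
where the sum is over $s\le4n/L$ and $\mu_0+\dots+\mu_s=n$. It has at most $C^n$
terms. Since $d\ge2$,
$$\frac{\mu_j^{d\mu_j/2}}{\mu_j!}\le e^{\mu_j}\,n^{(d/2-1)\mu_j}.$$
So each term is at most $e^nn^{dn/2}$. This proves (\ref{upper}), and with it
Theorem 1. \qed

\section{Other graph properties. Open questions}

The proof of Lemma \ref{detect} applies to any family of graphs which is closed
under adding edges, contains all $k$-connected graphs, and contains only graphs
with all degrees at least $k$. Indeed, the projection $\cL\to K_n^k$ factors
through the complex of such a family. So Theorem 2 holds for all these complexes,
in particular for the complex of $k$-edge-connected graphs.

Two questions are left open. The first is the exact range of $m$ in which
$H_m(K_n^k)\ne0$. We do not know whether, for $k\ge3$, it always ends at
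$(k+1)n/2+O(1)$, as it does for $k=3$. The second is which orders of torsion
other than $3$ occur for a fixed $k\ge4$.

\bigskip
\centerline{\bf References}
\medskip

[ADDJS] I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, J.~Soares, {\it On sparse
spanners of weighted graphs}, Discrete Comput. Geom., {\bf 9}(1993), 81--100.
\smallskip

[AL] A.~Amit, N.~Linial, {\it Random graph coverings I: general theory and graph
connectivity}, Combinatorica, {\bf 22}(2002), 1--18. \smallskip

[BBLSW] E.~Babson, A.~Bj\"orner, S.~Linusson, J.~Shareshian, V.~Welker, {\it
Complexes of not $i$-connected graphs}, Topology, {\bf 38}(1999), 271--299.
\smallskip

[B1] B.~Bollob\'as, {\it A probabilistic proof of an asymptotic formula for the
number of labelled regular graphs}, European J. Combin., {\bf 1}(1980),
311--316. \smallskip

[B2] B.~Bollob\'as, {\it The isoperimetric number of random regular graphs},
European J. Combin., {\bf 9}(1988), 241--244. \smallskip

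[Bo] S.~Bouc, {\it Homologie de certains ensembles de $2$-sous-groupes des
groupes sym\'etriques}, J. Algebra, {\bf 150}(1992), 158--186. \smallskip

[F] J.~Folkman, {\it The homology groups of a lattice}, J. Math. Mech., {\bf
15}(1966), 631--636. \smallskip

[J1] J.~Jonsson, {\it On the topology of simplicial complexes related to
$3$-connected and Hamiltonian graphs}, J. Combin. Theory Ser. A, {\bf
104}(2003), 169--199. \smallskip

[J2] J.~Jonsson, {\it Simplicial Complexes of Graphs}, Lecture Notes in Math.,
{\bf 1928}, Springer (2008). \smallskip

[J3] J.~Jonsson, {\it $3$-torsion in the homology of complexes of graphs of
bounded degree}, Canad. J. Math., {\bf 65}(2013), 843--862. \smallskip

[M] W.~Mader, {\it Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden
Graphen}, Arch. Math., {\bf 23}(1972), 219--224. \smallskip

[SW] J.~Shareshian, M.L.~Wachs, {\it Torsion in the matching complex and
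chessboard complex}, Adv. Math., {\bf 212}(2007), 525--570. \smallskip

[T] V.~Turchin, {\it Homology of complexes of biconnected graphs}, Russian Math.
Surveys, {\bf 52}(1997), 426--427. \smallskip

[V1] V.A.~Vassiliev, {\it Complexes of connected graphs}. In: The Gelfand
Mathematical Seminars, 1990--1992, Birkh\"auser (1993), 223--235. \smallskip

[V2] V.A.~Vassiliev, {\it Homology of $i$-connected graphs and invariants of
knots, plane arrangements, etc.} In: The Arnoldfest, Fields Inst. Commun., {\bf
24}(1999), 451--469.

\end{document}
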